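\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\IND}{\mathrm{IND}}

\title{Tight Bounds for Low-Error Second Moment Estimation,\\ Directly from Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Green-Maimon and Zamir proved that a one-pass $(1\pm\eps)$-estimate of the second frequency moment of a stream of length $n$ has space complexity $\Theta(n\log(2/(\eps^2n)))$, for all $1/n^2\le\eps\le1/\sqrt n$. Their lower bound rests on two probabilistic constructions of set families, analyzed through the Chernoff, Berry--Esseen and Harris inequalities. We give a short, self-contained proof of the same theorem. The lower bound becomes one explicit, deterministic reduction from Index, which covers the whole range of $\eps$ and is verified by expanding a square. It combines a known encoding for sparse set disjointness with the fact that a stream may repeat an element. A separate short reduction from Index recovers their one-way lower bound for Approximate Set Intersection.
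\end{abstract}

\section{Introduction}
A streaming algorithm reads $n$ elements of a universe $U$ one at a time and tries to answer a question about them using little memory. One of the oldest such questions is to estimate the \emph{second frequency moment} $F_2=\sum_{u\in U}f_u^2$, where $f_u$ counts the occurrences of $u$. After a single pass, the algorithm must report a number within $\eps F_2$ of $F_2$, with probability above $99\%$. As usual, $|U|$ is at most polynomial in $n$. Throughout, $n$ is sufficiently large and logarithms are in base two.

Alon, Matias and Szegedy~\cite{AMS96} solved the problem with $O(\log n/\eps^2)$ bits. For $\eps=\Omega(1/\sqrt n)$, Woodruff~\cite{Woo04} showed that $\Omega(1/\eps^2)$ bits are needed, and Braverman and Zamir~\cite{BZ25} determined the exact order, $\Theta(\log(2+\eps^2n)/\eps^2)$. Swartworth, Woodruff and Zhou~\cite{SWZ26} extended that lower bound to small failure probabilities. Errors below $1/\sqrt n$ were settled by Green-Maimon and Zamir~\cite{GZ26}. The purpose of this paper is to give a simpler proof of their main theorem.

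\begin{theorem}[Green-Maimon and Zamir]\label{thm:f2}
Let $1/n^2\le\eps\le1/\sqrt n$ and $\min(2/\eps^2,n^2)\le|U|\le\mathrm{poly}(n)$. One-pass $(1\pm\eps)$-estimation of $F_2$ on streams of length $n$ over $U$ has space complexity
\[
\Theta\left(n\log\left(\frac{2}{\eps^2n}\right)\right).
\]
\end{theorem}

The numerator $2$ makes the expression equal to $\Theta(n)$ at $\eps=1/\sqrt n$, in agreement with the abstract of~\cite{GZ26}. The condition on $|U|$ is an explicit form of the large-universe assumption made there.

Nearly all of the work in the original proof goes into the lower bound.\footnote{Our descriptions of~\cite{GZ26} refer to its arXiv version.} That proof passes through \emph{Approximate Set Intersection}: Alice and Bob hold sets $X,Y\subseteq U$ with at most $n$ elements each, and must estimate $|X\cap Y|$ within $\eps n$ with probability at least $2/3$. Following Dasgupta, Kumar and Sivakumar~\cite{DKS12}, it first samples a large family of nearly disjoint sets for Alice. The Chernoff, Berry--Esseen and Harris inequalities then show that, with constant probability, a random set for Bob places two given members of the family on opposite sides of a gap. A second random family separates all pairs at once, and Fano's inequality finishes the argument. This handles $\eps<1/(2e^{500}\sqrt n)$, and the earlier $\Omega(n)$ bound supplies the rest of the range.

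Of these steps we keep only the last, in the form of the textbook lower bound for Index. Everything else is replaced by one explicit stream, which also works at the endpoint $\eps=1/\sqrt n$.

Our proof of Theorem~\ref{thm:f2} never mentions Approximate Set Intersection. Since the lower bound for that problem is interesting in its own right, we give it a short proof as well.

\begin{theorem}[Green-Maimon and Zamir]\label{thm:int}
For $\eps$ and $U$ as in Theorem~\ref{thm:f2}, every one-way protocol for Approximate Set Intersection sends $\Omega(n\log(2/(\eps^2n)))$ bits, even with public randomness.
\end{theorem}

The ingredients of our reduction have appeared before. The encoding of bits by sets is the one that Buhrman, Garc\'ia-Soriano, Matsliah and de Wolf~\cite[Theorem~7]{BGMW12} use for the $\Omega(k\log k)$ one-way lower bound for \emph{exact} disjointness of $k$-element sets. Repeating a query at the end of a stream, so that it has a visible effect on $F_2$, is used in the ``exam'' reductions of~\cite{BZ25,SWZ26}. Our observation is that, with blocks of size about $1/(\eps^2n)$, these two devices already give the tight low-error bound. We claim no novelty for the upper bound. It uses the signed hashing sketch of Charikar, Chen and Farach-Colton~\cite{CCF02} and Thorup and Zhang~\cite{TZ04}, also used in~\cite{BZ25}, and stores the hashed stream as a multiset, as in~\cite{GZ26}.

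\section{Overview and Organization}
Sections~\ref{sec:lower} and~\ref{sec:upper} contain the entire proof of Theorem~\ref{thm:f2}. We abbreviate
\[
L:=\log\left(\frac{2}{\eps^2n}\right)\ge1 .
\]

\paragraph{Section~\ref{sec:lower}: A reduction from Index.}
The universe is divided into $\Theta(n)$ blocks of size about $2^L$. Alice inserts one element from each block, thereby writing down $\Theta(nL)$ bits. Bob can read any one of these bits by asking whether her element lies in a particular half of its block. He asks by inserting about $\eps n$ copies of every element of that half. A hit then raises $F_2$ by $\Theta(\eps n)$, while the copies themselves contribute only about $2^L(\eps n)^2=O(n)$. Thus the bit changes $F_2$ by a factor of $1+\Theta(\eps)$. To make the constant large enough, Alice inserts each of her elements ten times.

\paragraph{Section~\ref{sec:upper}: The matching algorithm.}
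We hash each element to a signed basis vector in dimension $O(1/\eps^2)$ and output the squared length of the sum. The sorted list of hash values fits in $O(nL)$ bits.

\paragraph{Section~\ref{sec:int}: Sets in place of streams.}
For Theorem~\ref{thm:int}, Alice uses the same encoding, but Bob can no longer give extra weight to his elements. He instead tries her message on all subsets of a group of blocks, and reconstructs most of her choices in that group. Section~\ref{sec:summary} concludes.

\section{Lower Bound in the Low Error Regime}\label{sec:lower}
We recall the Index problem and its classical lower bound~\cite{KNR99,Nay99}, and then reduce it to $F_2$ estimation.

\subsection{The Index Problem}

\begin{definition}[$\IND_N$]
Alice receives a uniform string $x\in\{0,1\}^N$, and Bob receives an independent uniform index $i\in[N]$. They may share randomness. After one message from Alice, Bob must output $x_i$ with probability at least $2/3$, over the inputs and the randomness.
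\end{definition}

\begin{lemma}\label{lem:index}
Every protocol for $\IND_N$ sends $\Omega(N)$ bits.
\end{lemma}
\begin{proof}
Fix the randomness so that the error probability is still at most $1/3$. Let $M$ be the $s$-bit message, $\delta_i$ the error probability on index $i$, and $H_2$ the binary entropy function. By subadditivity, Fano's inequality and concavity,
\[
N-s\le H(x\mid M)\le\sum_{i}H(x_i\mid M)\le\sum_iH_2(\delta_i)\le N\cdot H_2(1/3)<0.92N.\qedhere
\]
\end{proof}

\subsection{Second Moment Estimation}

\begin{lemma}\label{lem:lower}
For $\eps$ and $U$ as in Theorem~\ref{thm:f2}, a one-pass algorithm that $(1\pm\eps)$-estimates $F_2$ with probability at least $2/3$ on every stream of length exactly $n$ uses $\Omega(nL)$ bits.
\end{lemma}
\begin{proof}
We may assume that $\eps\ge4/n$, since decreasing $\eps$ only makes the task harder and $L=\Theta(\log n)$ throughout $1/n^2\le\eps\le4/n$. Set
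\[
k:=\lfloor n/20\rfloor,\qquad \ell:=\lfloor L\rfloor,\qquad t:=\lceil\eps n\rceil .
\]
We use the algorithm to solve $\IND_{k\ell}$. View Alice's input as $k$ words $x_1,\dots,x_k\in\{0,1\}^\ell$, and Bob's input as a pair $(i,j)$ asking for the bit $x_{i,j}$. Define
\[
X:=\{(r,x_r):r\in[k]\},\qquad Y:=\{(i,y):y\in\{0,1\}^\ell,\ y_j=1\}.
\]
Then $|X\cap Y|=x_{i,j}$. Since $|Y|=2^{\ell-1}\le1/(\eps^2n)$ and $4\le t\le\frac54\eps n$, we have
\[
t^2|Y|\le2n\qquad\text{and hence}\qquad t|Y|\le n/2 .
\]

\emph{The stream.} Alice runs the algorithm on $10$ copies of each element of $X$, at most $n/2$ items in all, and sends its memory to Bob. He continues with $t$ copies of each element of $Y$. He then brings the length to $n$ with $p:=n-10k-t|Y|\ge0$ distinct padding elements from outside $[k]\times\{0,1\}^\ell$. The universe has room for this, as $k2^\ell+n\le2/\eps^2\le|U|$.

\emph{Reading the bit.} An element of $X\cap Y$ contributes $(10+t)^2=100+t^2+20t$ to the second moment, so
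\[
F_2=B+20t\cdot x_{i,j},\qquad\text{where}\qquad B:=100k+t^2|Y|+p\le5n+2n+n .
\]
The number $B$ does not depend on the inputs. Also $20t\le25\sqrt n\le n$, so $F_2\le9n$, and a successful estimate is off by at most $9\eps n<10t$. Bob answers $1$ exactly when the estimate exceeds $B+10t$, and he is right whenever the algorithm succeeds. By Lemma~\ref{lem:index}, the memory has $\Omega(k\ell)=\Omega(nL)$ bits.
\end{proof}

\section{Upper Bound in the Low Error Regime}\label{sec:upper}

\begin{lemma}\label{lem:upper}
For $\eps$ and $U$ as in Theorem~\ref{thm:f2}, there is a one-pass algorithm that uses $O(nL)$ bits and $(1\pm\eps)$-estimates $F_2$ with probability at least $0.995$.
\end{lemma}

\paragraph{Algorithm $\mathcal A$:}
\begin{itemize}
\item Let $m$ be the least power of two with $m\ge400/\eps^2$, and let $e_1,\dots,e_m$ be the standard basis of $\mathbb R^m$.
\item Choose $h:U\to\{\pm e_1,\dots,\pm e_m\}$ with uniform, $4$-wise independent values.
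\item Keep a sorted list of the hash values of all items read so far, with multiplicity.
\item Output the squared length of their sum, $Z:=\bigl\|\sum_uf_uh(u)\bigr\|_2^2$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
\emph{Correctness.} Order $U$ arbitrarily. Expanding the square gives
\[
Z-F_2=2\sum_{u<v}f_uf_v\langle h(u),h(v)\rangle .
\]
Each inner product has mean square $1/m$. The product of two different ones has mean zero: it involves at most four elements, one of which occurs only once and carries an independent uniform sign. Therefore
\[
\mathbb E\left[(Z-F_2)^2\right]=\frac4m\sum_{u<v}f_u^2f_v^2\le\frac{2F_2^2}{m}\le\frac{(\eps F_2)^2}{200},
\]
and Markov's inequality gives $\Pr[|Z-F_2|>\eps F_2]\le1/200$.

\emph{Memory cost.} For $h$, take a random polynomial of degree at most three over a binary field of size $\mathrm{poly}(n)\ge\max(|U|,2m)$, and keep $\log(2m)$ bits of its value. This costs $O(\log n)$ bits. Number the hash values $e_1,-e_1,e_2,-e_2,\dots$ from $1$ to $2m$, and store the sorted list by its successive differences, starting from zero. A difference $g$ takes $O(\log(2+g))$ bits in a self-delimiting code. There are at most $n$ differences and they sum to at most $2m$, so by concavity the list takes $O(n\log(2+m/n))=O(nL)$ bits. Inserting a value and computing $Z$ each take one scan of the list, within the same space.
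\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} together prove Theorem~\ref{thm:f2}.

\section{Approximate Set Intersection in the Low Error Regime}\label{sec:int}
We now prove Theorem~\ref{thm:int}. Like~\cite{GZ26}, we use the fact that a random query tends to tell two distant sets apart. We apply it through a reconstruction argument in the style of Dinur and Nissim~\cite{DN03}, allowing a fraction of wrong answers as in~\cite{DMT07}; see~\cite{LMTU16} for an earlier use of reconstruction in space lower bounds. Our queries are uniform subsets of a fixed set, so a bound on the central binomial coefficient is all the anti-concentration we need.

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Let $c:=4000$. As in Lemma~\ref{lem:lower}, we may assume that $\eps\ge c/n$. Set
\[
\tau:=\frac{\eps n}{c}\ge1,\qquad\ell:=\lfloor L\rfloor,\qquad w:=\left\lfloor\frac{n}{c2^\ell}\right\rfloor,\qquad k:=2^\ell w .
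\]
Since $n/(c2^\ell)\ge2000\tau^2$, we have $w\ge1000\tau^2$ and $n/(2c)\le k\le n/c$.

Take a protocol that sends $s$ bits. Replace each point of $[k]\times\{0,1\}^\ell$ by $c$ elements of $U$, using $ck2^\ell\le2/\eps^2$ distinct elements in all. Divide the protocol's output by $c$, and take the median of a constant number of runs. The resulting protocol sends $O(s)$ bits. For any two subsets of $[k]\times\{0,1\}^\ell$ of size at most $k$, it estimates their intersection size within $\tau$ with probability at least $0.99$. We use it to solve $\IND_{k\ell}$.

\emph{The reduction.} Alice sends her message for $X=\{(r,x_r):r\in[k]\}$. Fix a partition of $[k]$ into groups of size $w$. Bob, holding $(i,j)$, takes the group $I$ that contains $i$ and sets $W:=I\times\{0,1\}^\ell$, so $|W|=k$. From the one message he computes an estimate $a_Y$ of $|X\cap Y|$ for \emph{every} $Y\subseteq W$. For a tuple $z=(z_r)_{r\in I}$ of $\ell$-bit words, write $X_z:=\{(r,z_r):r\in I\}$. Call $z$ \emph{plausible} if $|X_z\cap Y|$ is within $\tau$ of $a_Y$ for at least three quarters of the sets $Y\subseteq W$. Bob selects the lexicographically first plausible $z$ and answers $z_{i,j}$. If there is none, he answers $0$.

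\emph{Correctness.} The expected fraction of inaccurate estimates is at most $0.01$. By Markov's inequality, the true tuple $(x_r)_{r\in I}$ is plausible with probability at least $0.96$. Suppose that it is, and that Bob's tuple $z$ differs from it in $D\ge1$ words. As both tuples are plausible, the integer
\[
\Delta(Y):=|X_z\cap Y|-|X\cap Y|
\]
lies in $[-2\tau,2\tau]$ for at least half of the sets $Y\subseteq W$. This interval contains at most $5\tau$ integers. On the other hand, for uniform $Y\subseteq W$ the variable $\Delta(Y)+D$ has distribution $\mathrm{Bin}(2D,1/2)$, so it takes each value with probability at most $\binom{2D}{D}4^{-D}\le1/\sqrt D$. Hence $1/2\le5\tau/\sqrt D$, that is,
\[
D\le100\tau^2\le w/10 .
\]
The tuple $z$ is determined by $x$, the randomness and $I$, and given these, $i$ is uniform in $I$. Bob therefore errs with probability at most $0.04+0.1<1/3$. Lemma~\ref{lem:index} gives $s=\Omega(k\ell)=\Omega(nL)$.
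\end{proof}

\section{Summary and Open Problems}\label{sec:summary}
For $\eps\le1/\sqrt n$, the one-pass space complexity of $F_2$ follows from a deterministic reduction from Index and a compactly stored classical sketch. The same encoding, with a reconstruction step, gives the one-way lower bound for Approximate Set Intersection.

Index is easy once Bob may speak, so these reductions say nothing about several passes. In particular, we do not address the multi-pass results of~\cite{GZ26}, or their question about the exact trade-off between passes and memory. It would also be interesting to find a comparably short proof of the tight lower bound of~\cite{BZ25} for $\eps\gg1/\sqrt n$, where the logarithmic factor comes from a direct sum over many scales of the stream.

\end{document}
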